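\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\hol}{\mathcal O}
\newcommand{\sK}{\mathcal K}
\newcommand{\sE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\title[Plurigenera in Kodaira dimension one]{The plurigenera of surfaces of
Kodaira dimension one in every characteristic}
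\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all sequences $(P_n)_{n\geq 1}$ which occur as the plurigenera of
a surface of Kodaira dimension $1$ over a given algebraically closed field.
Wild fibres and quasi-elliptic fibrations are included. We deduce that in each
characteristic exactly three of these sequences are minimal, and we find the
least value of $P_n$ for every $n$. This gives the optimal form of the estimates
on which Catanese and Li based the $P_{12}$-theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq0$. Our main
result lists the sequences of {\bf plurigenera} $P_n(S)=h^0(S,nK_S)$ of the smooth
projective surfaces $S$ of Kodaira dimension $1$ over $k$. We write $[x]$ for the
integral part of $x$.

A {\bf mark} is a string of integers $(m;b_1,\dots,b_e)$ with $m\geq2$, $e\geq 0$,
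$p^e\mid m$ and $0\leq b_s<p$, where $b_e\neq0$ if $e>0$. It is {\bf tame} if $e=0$.
For $p=0$ only tame marks are allowed, and $p^e$ means $1$. The {\bf weight} of a mark is
\[
\delta=1-\frac1m+\sum_{s=1}^e b_s\gamma_s,\qquad \gamma_s:=\frac{p^s-p^{-s}}{p+1}.
\]
A {\bf datum} consists of integers $g\geq0$ and $\chi$ and of $r\geq0$ marks, with
invariants $m_i,e_i,\delta_i$, such that the {\bf degree} $2g-2+\chi+\sum\delta_i$ is
positive. Its function is
\[
\Phi(n):=1-g+n(2g-2+\chi)+\sum_{i=1}^r[n\delta_i].
\]
Put $\Gamma=(\QQ/\ZZ)^2$ if $p=0$, and $\Gamma=\QQ/\ZZ\oplus\ZZ_{(p)}/\ZZ$ if $p>0$.
The datum is {\bf balanced} if there are $\theta_1,\dots,\theta_r\in\Gamma$ with
\[
\theta_1+\dots+\theta_r=0,\qquad \lcm(\ord\theta_i,\,p^{e_i})=m_i .
\]
It is {\bf admissible} in the following three cases:
\begin{itemize}
\item[(A)] $\chi\geq0$ and $(g,\chi)\neq(0,0)$;
\item[(B)] $g=\chi=0$ and the datum is balanced;
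\item[(C)] $p\in\{2,3\}$, $\ (1-g)/3\leq\chi<0$, and all $m_i$ equal $p$.
\end{itemize}

\medskip
\noindent{\bf Main Theorem.} {\em The sequences $(P_n(S))_{n\geq2}$ of the surfaces
of Kodaira dimension $1$ over $k$ are exactly the sequences $(\Phi(n))_{n\geq2}$ of
the admissible data.}
\medskip

The full statement, Theorem \ref{main}, also determines the values of $P_1$ which can
accompany each sequence. It leads to the best possible lower bounds. Set
\[
\Phi_{m_1,\dots,m_r}(n)=1-2n+\sum_i\Big[\frac{n(m_i-1)}{m_i}\Big],\qquad
\Phi_w(n)=1-n+\Big[\frac n3\Big]+\Big[\frac{5n}6\Big].
\]

\medskip
\noindent{\bf Theorem on minimal plurigenera.} {\em Consider the three functions
\[
\Phi_{2,6,6},\ \Phi_{2,5,10},\ \Phi_{4,4,4}\quad\text{if }p\neq2,\qquad\qquad
\Phi_w,\ \Phi_{2,5,10},\ \Phi_{2,8,8}\quad\text{if }p=2 .
\]
\begin{enumerate}
\item For every surface $S$ of Kodaira dimension $1$, one of the three functions,
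say $\Psi$, satisfies $P_n(S)\geq\Psi(n)$ for all $n\geq2$.
\item Each of the three gives the plurigenera $P_n$, $n\geq2$, of such a surface with
$P_1=0$, and none of them can be omitted in (1).
\item For $n\geq2$ the minimum of $P_n(S)$ over all these surfaces is
\[
\begin{cases}
\Phi_{2,6,6}(n)-1 & \text{if } p\neq2,\ n\in\{5,6,11,12\},\\
\Phi_{2,6,6}(n) & \text{if } p\neq2,\ \text{for all other } n,\\
\Phi_w(n)-1 & \text{if } p=2,\ n\in\{3,6,9,11,12,21\},\\
\Phi_w(n) & \text{if } p=2,\ \text{for all other } n.
\end{cases}
\]
\end{enumerate}}
\medskip

Thus any proposed lower estimate for the plurigenera can be tested on three surfaces.
The main theorem of Catanese and Li \cite{CL} consists of four such estimates:
$P_{12}\geq2$; some $P_n$ with $n\leq4$ is nonzero; some $P_n$ with $n\leq8$ is at least
$2$; and $P_n\geq2$ from $n=14$ on. The first goes back to Enriques for $p=0$, and the
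last to Katsura and Ueno \cite{KU} for elliptic surfaces. Katsura \cite{Ka1} lowered $14$
to $12$ for elliptic surfaces with $p=2$. The corresponding problem for quasi-elliptic
surfaces was solved by Katsura \cite{Ka2} and by Katsura and Saito \cite{KS}. These
papers find when $|nK_S|$ is nonempty, moves, or defines the fibration, and for that
purpose necessary conditions and a few examples suffice.

For $p=0$ the Main Theorem is essentially classical, since it comes down to Kodaira's
canonical bundle formula and Ogg--Shafarevich theory. The contribution here is the case
$p>0$, together with the determination of the minimal sequences.

Several ingredients come from earlier work. The description of a multiple fibre by its
jumping values is Raynaud's (see \cite{BT,KU,CL}). The restriction which we impose on
these values is derived from a theorem of Bertapelle and Tong \cite{BT}. Balancedness
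refines the conditions $U_i$ of \cite{KU}. Multiple fibres have been constructed by
quotients and logarithmic transformations, and their invariants studied, by Katsura and
Ueno \cite{KU}, Mitsui \cite{Mi1,Mi2}, and Fong and Maccan \cite{FM}. Lemma \ref{constant}
is a computation of this kind. Mitsui \cite{Mi3} settled the existence problem for
elliptic surfaces of Kodaira dimension $0$. Our quasi-elliptic equations are of the type
considered by Queen \cite{Qu} and Lang \cite{La}. The use of exact differentials to make
$\chi(\hol_S)$ negative is due to Raynaud \cite{Ra} and Lang.

\section{The canonical bundle formula and the precise statement}

A minimal surface $S$ of Kodaira dimension $1$ has a relatively minimal elliptic or
quasi-elliptic fibration $f:S\to C$, see \cite{Mu}. Let $g$ be the genus of $C$, let
$\sK=k(C)$, and let $\sK_q$ be the completion at $q\in C$. The multiple fibres are
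denoted by $f^*q_i=m_iD_i$, and $\nu_i$ is the order of $\hol_{D_i}(D_i)$.

\begin{theorem}[Bombieri--Mumford {\cite[Theorem 2]{BM2}}]\label{bm}
Write $R^1f_*\hol_S=\hol_C(L)\oplus T$ with $T$ torsion. Then $T$ is supported at the
$q_i$, with lengths $t_i\geq 0$, and
\[
K_S\sim f^*(K_C-L)+\sum a_iD_i,\qquad \deg L=-\chi(\hol_S)-\sum t_i,\qquad 0\leq a_i<m_i.
\]
If $t_i=0$, which always holds for $p=0$, then $a_i=m_i-1$.
\end{theorem}

If $f$ is quasi-elliptic, then (see \cite{BM3} and \cite[Sections 2 and 5]{KS})
\begin{equation}\label{qe}
p\in\{2,3\},\qquad m_i=p\ \text{ for all } i,\qquad 3\chi(\hol_S)\geq1-g .
\end{equation}
For elliptic fibrations we use the following comparison with the Jacobian.

\begin{theorem}[Liu--Lorenzini--Raynaud {\cite[Theorems 3.1 and 6.6]{LLR}}]\label{llr}
Let $f$ be elliptic, and let $J$ be the N\'eron model of the Jacobian of its generic fibre.
\begin{enumerate}
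\item There is a canonical map $R^1f_*\hol_S\to\Lie J$ which is generically bijective,
and whose kernel and cokernel have the same length at each point.
\item If the generic fibre has order $m$ in $H^1(\sK_q,J)$, then the type of the fibre
over $q$ is $m$ times the Kodaira type of $J$ at $q$.
\end{enumerate}
\end{theorem}

In particular $\chi(\hol_S)=-\deg\Lie J\geq0$. If $\chi(\hol_S)=0$, the minimal
discriminant has no zeros, so the $j$-invariant is constant. In that case $J$ is the twist
of a constant family $E\times C$ by a homomorphism $\tau:\pi_1(C)\to\Aut(E,0)$.

\begin{lemma}\label{rr}
Fix an admissible datum. Let $f:S\to C$ be a fibration over a curve of genus $g$.
Assume that $f^*\Delta$ is a canonical divisor on $S$, where
\[
\Delta=K_C+\lambda+\sum\delta_iq_i ,
\]
the points $q_i$ are distinct, and $\lambda$ is an integral divisor of degree $\chi$.
Then $S$ has Kodaira dimension $1$, $P_n(S)=\Phi(n)$ for $n\geq2$, and
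\[
P_1(S)=\Phi(1)+\e,\qquad \e:=h^0\Big(C,-\lambda-\sum[\delta_i]q_i\Big).
\]
\end{lemma}

\begin{proof}
A rational function on $S$ with only vertical poles comes from $C$. Hence
$P_n(S)=h^0(C,[n\Delta])$, while $\Phi(n)=\chi(\hol_C([n\Delta]))$. Serre duality gives the
formula for $P_1$.

Let $n\geq2$; we show that $h^1([n\Delta])=0$. If $g\geq2$, then
$\deg[n\Delta]\geq\frac{10}3(g-1)>2g-2$. If $g=1$, then $\chi\geq0$, and either $\chi>0$ or
there is a weight $\delta_i\geq\frac12$, so $\deg[n\Delta]>0$. If $g=0$, we need
$\Phi(n)\geq0$, which is part of the purely numerical Proposition \ref{numerical}.
\end{proof}

\begin{definition}\label{defE}
For an admissible datum put $\ell=-\chi-\sum[\delta_i]$, and define a set $\sE$ as follows.
\begin{itemize}
\item[(i)] If $\ell<0$, then $\sE=\{0\}$.
\item[(ii)] If $\ell\geq0$ and $\chi<0$, then $\sE=\{0,1,\dots,[\ell/2]+1\}$.
\item[(iii)] If $\ell=\chi=g=0$, then $\sE=\{1\}$.
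\item[(iv)] Let $\ell=\chi=0$ and $g\geq1$. Call the datum {\bf special} if $p\in\{2,3\}$
and the $m_i$ are all prime to $p$ or all equal to $p$. For a special datum
$\sE=\{0,1\}$. For the others,
\[
\sE=\begin{cases}\{1\}&\text{if }p=2,\\
\{0,1\}&\text{if $p\neq2$ and the datum is balanced},\\
\{0\}&\text{if $p\neq2$ and it is not balanced.}\end{cases}
\]
\end{itemize}
\end{definition}

\begin{theorem}[{\bf Main Theorem}]\label{main}
A sequence $(P_n)_{n\geq1}$ is the sequence of plurigenera of a surface of Kodaira
dimension $1$ over $k$ if and only if there is an admissible datum such that
\[
P_1-\Phi(1)\in\sE\qquad\text{and}\qquad P_n=\Phi(n)\quad\text{for all }n\geq2 .
\]
\end{theorem}

Different data may give the same sequence. The number $\chi$ which we attach to a surface
may be larger than $\chi(\hol_S)$.

\section{Auxiliary results on multiple fibres}

Let $R=k[[z]]$. Let $X$ be the minimal regular model over $R$ of a smooth or
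quasi-elliptic curve of genus one, and let $mD$ be its special fibre. A nonzero canonical
form $\eta$ on the generic fibre is a rational section of $\omega_{X/R}$. Its divisor is a
rational multiple of the fibre, and we write it as $\wt(\eta)\cdot mD$.

For $p>0$ we shall twice use the following identity. If $\rho_0=0$ and
$\rho_i=p\rho_{i-1}+b_{e+1-i}$ for $1\leq i\leq e$, then
\begin{equation}\label{identity}
\sum_{i=1}^e\rho_i\,\frac{p^i-p^{i-1}}{p^e}=\sum_{s=1}^eb_s\gamma_s .
\end{equation}
Indeed, the coefficient of $b_s$ on the left is $(p-1)p^{-s}(1+p^2+\dots+p^{2s-2})$.

\subsection{The contribution of an arbitrary multiple fibre}
Assume $p>0$. Let $a,t,\nu$ be the invariants of the fibre $mD$ introduced in Section 1.
Put $h(n)=h^1(\hol_{nD})$, and let $o_n$ be the order of $\hol_{nD}(D)$. The dualizing
sheaf of $nD$ is $\hol_{nD}((a+n)D)$. It is trivial for $n=1$, and $h(1)=1$. Raynaud's
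lemmas (see \cite[Section 3]{CL} and \cite[Section 2]{BT}) say that for $n\geq2$:
\begin{itemize}
\item $h(n)=h(n-1)+1$ if $o_n\mid a+n$, and $h(n)=h(n-1)$ otherwise;
\item $o_n\in\{o_{n-1},p\,o_{n-1}\}$, and $o_n=o_{n-1}$ whenever $h(n)=h(n-1)$.
\end{itemize}
Since $\hol_X(D)$ has order $m$, we have $o_n=m$ for large $n$. Thus $m=\nu p^e$ for some
$e\geq0$. For $j\geq0$ let $n_j$ be the least $n$ with $h(n)=j+1$, and for $j\geq1$ put
\[
\Pi^j=\ker\big(\Pic^0(X)\to\Pic^0(n_{j-1}D)\big).
\]

\begin{theorem}[Bertapelle--Tong {\cite[Introduction]{BT}}]\label{bt}
Assume that the generic fibre is smooth, and let $J^0$ be the identity component of the
N\'eron model of its Jacobian. The canonical homomorphism $\Pic^0(X)\to J^0(R)$ has finite
kernel, generated by $\hol_X(D)$. For every $j\geq 1$ it maps $\Pi^j$ onto
$J^j:=\ker\big(J^0(R)\to J^0(R/z^j)\big)$.
\end{theorem}

\begin{prop}\label{local}
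There are integers $b_1,\dots,b_e\geq0$, with $b_e\geq1$ if $e\geq1$, such that
\[
t+\frac am=1-\frac1m+\sum_{s=1}^eb_s\gamma_s .
\]
\end{prop}

\begin{proof}
Put $d_j=o_{n_j}$, so that $d_j\mid a+n_j$. For $n_j<n<n_j+d_j$ the number $o_n$ is a
multiple of $d_j$, hence does not divide $a+n$. So $h$ does not jump at $n$. It does jump at
$n=n_j+d_j$, since otherwise $o_n=d_j$ would divide $a+n$. Therefore
$n_j=1+d_0+\dots+d_{j-1}$.

For large $j$ we have $d_j=m$, and $a+n_j=Nm$ with $n_j\leq Nm<n_{j+1}$. Thus $h(Nm)=j+1$.
By base change, $h(Nm)$ is also the length of $H^1(\hol_X)/z^N$, which is $N+t$. Hence
$mt+a=m(j+1)-n_j$, that is,
\[
t+\frac am=1-\frac1m+\sum_{j\geq0}\Big(1-\frac{d_j}m\Big)
=1-\frac1m+\sum_{i=1}^e\rho_i\,\frac{p^i-p^{i-1}}{p^e}.
\]
Here $\rho_i$ is the number of indices $j$ with $d_j<\nu p^i$; in particular $\rho_1\geq1$
if $e\geq1$. By \eqref{identity} it remains to prove that $\rho_{i+1}\geq p\rho_i$ for
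$1\leq i<e$. In the quasi-elliptic case $e\leq1$ by \eqref{qe}, so we may assume that the
generic fibre is smooth.

We claim that $p\,\Pi^j\subset\Pi^{pj}$. On the formal group of $J^0$, multiplication by
$p$ is a power series in the $p$-th power of the parameter, so $pJ^j\subset J^{pj}$. By
Theorem \ref{bt} the group $p\,(\Pi^j/\Pi^{pj})$ is then finite. Line bundles on $nD$ lift
to $X$, so
\[
\Pi^j/\Pi^{pj}=\ker\big(\Pic(n_{pj-1}D)\to\Pic(n_{j-1}D)\big).
\]
This is the group of $k$-points of a connected unipotent group, as is every such kernel for
a nilpotent thickening of a proper curve \cite[Section 1.2]{BT}. Its image under
multiplication by $p$ is connected and finite, hence zero. This proves the claim.

By definition, $\hol_X(\nu p^{i-1}D)$ lies in $\Pi^j$ if and only if $j\leq\rho_i$. Taking
$j=\rho_i$ and applying the claim, we get $\hol_X(\nu p^iD)\in\Pi^{p\rho_i}$. Hence
$p\rho_i\leq\rho_{i+1}$.
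\end{proof}

\subsection{Torsors under a constant elliptic curve}
Let $E$ be an elliptic curve over $k$; for $p=0$ we count it as ordinary. Put
$\Gamma_E=\varinjlim\Hom(\mu_N,E)$. This group is isomorphic to $\Gamma$ if $E$ is ordinary,
and to the prime-to-$p$ part of $\Gamma$ if $E$ is supersingular. For a field
$\mathcal F\supset k$, Kummer theory in the flat topology gives a homomorphism
\[
\mathcal F^*\otimes\Gamma_E\to H^1(\mathcal F,E),\qquad h\otimes\theta\mapsto(h,\theta).
\]
Over $k((z))$ the {\bf symbol} $(h,\theta)$ vanishes when $h$ is a unit, because
$H^1(R,E)=0$. So there $(h,\theta)=(z,\ord(h)\theta)$. A nonzero invariant form on $E$
induces a form $\eta$ on every $E$-torsor.

\begin{lemma}\label{constant}
Let $\theta\in\Gamma_E$. Let $\psi$ be a Galois character of $k((z))$ with values in $E(k)$,
of order $p^e$ with $e\geq0$, and with upper ramification breaks $\rho_1<\dots<\rho_e$. Let
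$X$ be the minimal model of the torsor $(z,\theta)+\psi$. Then $\hol_D(D)$ has order
$\nu=\ord(p^e\theta)$, the multiplicity is $m=\nu p^e=\lcm(\ord\theta,p^e)$, and
\[
\wt(\eta)=1-\frac1m+\sum_{i=1}^e\rho_i\,\frac{p^i-p^{i-1}}{p^e}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the quotient of $E$ by the image of $\theta$, and put $\nu=\ord(p^e\theta)$.

Suppose first that $e=0$, so that $\theta$ embeds $\mu_\nu$ in $E$. The surface
$(E\times\mathbb A^1)/\mu_\nu$ is the total space of a line bundle of order $\nu$ on $A$. The
$\nu$-th power of the coordinate of $\mathbb A^1$ descends to a function $z$ on it. This
function defines a model of the torsor $(z,\theta)$, whose special fibre is $\nu$ times the
zero section. Scaling the line bundle preserves $\eta$, so $dz\wedge\eta$ is homogeneous of
degree $\nu$. In terms of a local coordinate $x$ on $A$ and a linear fibre coordinate $y$, it
therefore has the form $u(x)y^{\nu-1}dx\wedge dy$. Hence $\wt(\eta)=1-1/\nu$.

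In general let $k((z'))$ be the cyclic extension defined by $\psi$, with group $G$. Over it
the torsor becomes $(z',p^e\theta)$. Its minimal model $X'$ has special fibre $\nu D'$ as
above, and $G$ acts on $X'$. The symbol dies under $E\to A$. So there is a $G$-equivariant
rational map $X'\dashrightarrow A$, where $G$ acts on $A$ by translations through $\psi$.
It is a morphism, since $X'$ is regular and $A$ contains no rational curve. The action on
$A$ is free, because the image of $\theta$ has no $k$-point of order $p$.

Hence $X'\to X'/G$ is \'etale, and $X'/G$ is regular with special fibre $\nu p^e(D'/G)$. As
$D'/G$ is a smooth curve of genus one, $X=X'/G$. The map $\Pic D\to\Pic D'$ has kernel
$\Hom(G,k^*)=0$, so $\hol_D(D)$ has order $\nu$.

By the conductor--discriminant formula, the different of $k[[z']]/R$ has exponent
$\mathfrak d=\sum_i(\rho_i+1)(p^i-p^{i-1})$. The sheaf $\omega_{X/R}$ pulls back to
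$\omega_{X'/R}=\omega_{X'/k[[z']]}(\mathfrak d\nu D')$. Thus $\eta$ vanishes along $D$ to
order $\nu-1+\mathfrak d\nu$. Dividing by $m$ gives the formula.
\end{proof}

\begin{lemma}\label{supersingular}
For a torsor over $k((z))$ under a constant supersingular curve $E$, the order $\nu$ of
$\hol_D(D)$ is prime to $p$.
\end{lemma}

\begin{proof}
By Theorem \ref{llr}, $D$ is smooth and the torsor is killed by $m$. Its quotient by $E[m]$
is therefore trivial. This gives a dominant rational map from $X$ to $E_R$, which is a
morphism as in the previous proof. Hence $D$ is isogenous to $E$, and $\Pic(D)$ has no
element of order $p$.
\end{proof}

\begin{lemma}\label{reciprocity}
Let $f:S\to C$ be a relatively minimal elliptic fibration with constant Jacobian $E$, and
write $m_i=\nu_ip^{e_i}$. Then there are $\theta_i\in\Gamma$ with $\sum\theta_i=0$ and
$\lcm(\ord\theta_i,p^{e_i})=m_i$.
\end{lemma}

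\begin{proof}
The class $\xi\in H^1(\sK,E)$ of the generic fibre comes from $H^1(\sK,E[N])$ for some $N$.
The group scheme $E[N]$ is a product of groups $\mu_n$ and of a group $G'$ of $p$-power
order, and $G'$ is constant and cyclic if $E$ is ordinary. So
$\xi=\sum_j(h_j,\vartheta_j)+\xi'$, with $\xi'$ coming from $H^1(\sK,G')$.

Put $\theta_q=\sum_j\ord_q(h_j)\vartheta_j$. Then $\sum_q\theta_q=0$, and the local class
at $q$ is $(z,\theta_q)+\xi'_q$. If $E$ is ordinary, the assertion follows from Lemma
\ref{constant}. Let $E$ be supersingular. The class $\xi'_q$ has $p$-power order, and
$(z,\theta_q)$ has order $\ord\theta_q$ by Lemma \ref{constant} and Theorem \ref{llr}. So
$\ord\theta_q$ is the prime-to-$p$ part of the multiplicity at $q$, which equals $\nu$ by
Lemma \ref{supersingular}. In both cases $\theta_q=0$ if the fibre over $q$ is not multiple.
\end{proof}

\subsection{Some quasi-elliptic fibres}
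Let $p\in\{2,3\}$, and let $b,c$ be elements of a field containing $k$, with $b$ not a
$p$-th power. Put
\[
\varphi_b(v)=bv^4+v\quad(p=2),\qquad\qquad\varphi_b(v)=bv^3-v\quad(p=3).
\]
Let $X(b,c)$ be the regular completion of the affine curve $w^p=\varphi_b(v)+c$. The curve
$X(b,0)$ is the quasi-elliptic cubic $y^2=x^3+b$: take $(v,w)=(1/x,\,y/x^2)$ if $p=2$, and
$(v,w)=(1/y,\,-x/y)$ if $p=3$. The form $dw$ is its Weierstrass differential.

Translating $v$ shows that the pair $(X(b,c),dw)$ depends only on $c$ modulo the image of
$\varphi_b$. In particular it becomes isomorphic to $(X(b,0),dw)$ over a separable
extension. So $X(b,c)$ is quasi-elliptic, and $dw$ generates its canonical sheaf.

\begin{lemma}\label{cusps}
Over $k((z))$ the number $\wt(dw)$ equals
\begin{enumerate}
\item $0$ on $X(z^i,0)$, if $1\leq i\leq5$ and $p\nmid i$;
\item $1/2$ on $X(z,z^{-1})$, if $p=2$;
\item $(2j+2)/3$ on $X(z,z^{-3j-1})$, if $p=3$ and $j\in\{0,1\}$.
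\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Weierstrass model $y^2=x^3+z^i$ has at worst a rational double point.

For (2) and (3) we give a regular chart of a model in which a vertical prime divisor
$\{V=0\}$ is singular. Such a curve cannot be contracted on the way to the minimal model.
So $\wt(dw)$ is the order of $dz\wedge dw$ along it, divided by the order of $z$.

(2) Put $V=zv$, $x=z/V^2$ and $y=z^2w/V^3$. Then
\[
y^2=x+x^3+Vx^3,\qquad z=V^2x,\qquad w=y/(Vx^2).
\]
At $(x,y,V)=(1,0,0)$ this surface is smooth with coordinates $x-1,y$, and $\{V=0\}$ has a
cusp. We have $dz=V^2dx$, and $dV$ is a multiple of $dx$. So
$dz\wedge dw=Vx^{-2}dx\wedge dy$ has order $1$, while $z$ has order $2$.

(3) Put $V=z^{j+1}v$, $y=(z-V^3)/V^{3j+3}$ and $x=(z^{j+1}w+V^2)/V^{2j+2}$. The equation of
the curve gives $(z^{j+1}w+V^2)^3=(z-V^3)^2-z^{2j+2}V$, that is,
\[
x^3=y^2-V(1+V^{3j}y)^{2j+2},\qquad z=V^3(1+V^{3j}y).
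\]
At the origin this surface is smooth with coordinates $x,y$, and $\{V=0\}$ has a cusp. We
have $dz=V^{3j+3}dy$, and $dV$ is a multiple of $dy$. So
$dz\wedge dw=z^{-j-1}V^{5j+5}dy\wedge dx$ has order $2j+2$, while $z$ has order $3$.
\end{proof}

\subsection{From local to global classes}
The next lemma is a standard consequence of Artin--Schreier theory. We include a short proof.

\begin{lemma}\label{approx}
Assume $p>0$, and let $\sK=k(C)$.
\begin{enumerate}
\item Let $\varphi\in\sK[v]$ be an additive polynomial with linear term $\pm v$. Given
$c_q\in\sK_q$, almost all zero, there is $c\in\sK$ with $c-c_q\in\varphi(\sK_q)$ for every
$q\in C$.
\item The map $H^1(\sK,\ZZ/p^e)\to\bigoplus_{q\in C}H^1(\sK_q,\ZZ/p^e)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the ring of ad\`eles of $\sK$. By Hensel's lemma there is an effective
divisor $Z$ such that $\varphi(\mathbf A)$ contains the space $\mathbf A(-Z)$ of integral
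ad\`eles vanishing on $Z$. The quotient $U=\mathbf A/(\sK+\mathbf A(-Z))=H^1(\hol_C(-Z))$
has finite dimension. Choose a $k$-linear section $s:U\to\mathbf A$. Then $\varphi\circ s$
induces an endomorphism of the algebraic group $U$ with differential $\pm1$, and this
endomorphism is surjective. Hence $\mathbf A=\sK+\varphi(\mathbf A)$, which proves (1).

For $e=1$, (2) is the case $\varphi=v^p-v$. The general case follows by induction, since
$H^2(\sK,\ZZ/p)=0$ makes $H^1(\sK,\ZZ/p^e)\to H^1(\sK,\ZZ/p^{e-1})$ surjective.
\end{proof}

\section{Proof of the main theorem: necessity}

Let $S$ be minimal of Kodaira dimension $1$, with the notation of Section 1. For $p=0$ we
take the tame marks $(m_i)$ and $\chi=\chi(\hol_S)$.

For $p>0$, Proposition \ref{local} attaches to each multiple fibre a string
$(m_i;b_1,\dots,b_{e_i})$ of weight $t_i+a_i/m_i$, in which some $b_s$ may be $\geq p$. Start
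with $\chi=\chi(\hol_S)$, and note that
\[
p\gamma_s=\gamma_{s-1}+p^{s-1}(p-1),\qquad\gamma_0=0 .
\]
As long as some $b_s$ is $\geq p$, subtract $p$ from it, add $1$ to $b_{s-1}$ if $s>1$, and
add $p^{s-1}(p-1)$ to $\chi$. This process stops, because $\sum b_s$ decreases. After
deleting final zeros we have marks.

In all characteristics, the weights $\delta_i$ so obtained have fractional parts $a_i/m_i$,
and
\[
\chi+\sum[\delta_i]=\chi(\hol_S)+\sum t_i,\qquad\chi\geq\chi(\hol_S).
\]
If $\chi=\chi(\hol_S)$, no string was changed. By Theorem \ref{bm}, a canonical divisor has the
form required in Lemma \ref{rr}, with $\lambda=-L-\sum[\delta_i]q_i$. The degree is positive
because $S$ has Kodaira dimension $1$. So we have a datum, and $\ell=\deg L$.

We check that it is admissible. If $\chi<0$, then $\chi(\hol_S)<0$, so $f$ is quasi-elliptic
and (C) follows from \eqref{qe}. If $g=\chi=0$, then $f$ is elliptic by \eqref{qe}. Hence
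$\chi(\hol_S)=0$ and no string was changed. The Jacobian is constant since $\PP^1$ is simply
connected, and Lemma \ref{reciprocity} gives (B). In all other cases (A) holds.

By Lemma \ref{rr} it remains to show that $\e=h^0(C,L)$ lies in $\sE$. This is clear in
cases (i) and (iii) of Definition \ref{defE}. In case (ii) it is Clifford's inequality, since
$0\leq\ell\leq(g-1)/3$.

In case (iv) we have $\e\leq1$, with equality if and only if $L\sim0$. We may assume that the
datum is not special. Then $f$ is elliptic by \eqref{qe}, so $\chi(\hol_S)=0$ and $T=0$. No
string was changed and all weights are less than $1$, whence $m_i=\nu_i$. By Theorem \ref{llr},
$\hol_C(L)\cong\Lie J$, where $J$ is the twist of $E\times C$ by $\tau$. This line bundle is
trivial if and only if $\tau$ acts trivially on $\Lie E$.

If $p\in\{2,3\}$, then $E$ is ordinary, since otherwise Lemma \ref{supersingular} would make
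the datum special. So $\Aut(E,0)=\{\pm1\}$ in these characteristics. For $p=2$ this group acts
trivially on $\Lie E$, and $\e=1$. For $p\neq2$ the group $\Aut(E,0)$ acts faithfully on
$\Lie E$. Then $\e=1$ forces $J$ to be constant, and the datum is balanced by Lemma
\ref{reciprocity}. \qed

\section{Proof of the main theorem: existence}

Fix an admissible datum and $\e\in\sE$. We have to construct a fibration as in Lemma
\ref{rr} which yields this value of $\e$. If $\ell<0$, the value $\e=0$ is automatic.

We first realize the marks locally. Given a mark $(m;b_1,\dots,b_e)$, define $\rho_i$ as in
\eqref{identity}. Then $p\nmid\rho_1$, and each later $\rho_i$ is either equal to
$p\rho_{i-1}$, or larger and prime to $p$. By Schmid's theorem (\cite{Sch}, see also
\cite{OP}), these conditions characterize the sequences of upper breaks of the cyclic
extensions of $k((z))$ of degree $p^e$.

Let $E$ be ordinary. We obtain a character $\psi$ with values in $E(k)$ and with these
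breaks. For any $\theta\in\Gamma_E$ with $\lcm(\ord\theta,p^e)=m$, Lemma \ref{constant} shows
that the torsor $(z,\theta)+\psi$ has $\wt(\eta)=\delta$. If $m$ is prime to $p$, the same
works for supersingular $E$, with $\psi=0$.

Next we note the following fact.
\begin{itemize}
\item[$(*)$] On any smooth projective curve $C'$, local classes $(z,\theta_q)+\psi_q$, almost all zero and
with $\sum\theta_q=0$, come from a class in $H^1(k(C'),E)$.
\end{itemize}
For the $\psi_q$ this is Lemma \ref{approx}. For the symbols, the map
$k(C')^*\otimes\Gamma_E\to\operatorname{Div}^0(C')\otimes\Gamma_E$ is surjective. Indeed its
cokernel $\Pic^0(C')\otimes\Gamma_E$ is the tensor product of a divisible group and a torsion
group.

\medskip
\noindent{\bf Case (1): $\chi=0$ and the datum is balanced.}
Take $E$ ordinary and any curve $C$ of genus $g$. Apply $(*)$, with elements $\theta_i$
which show that the datum is balanced. The relatively minimal model of the resulting torsor
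satisfies the hypothesis of Lemma \ref{rr} with $\lambda=0$. If $\ell=0$, it has $\e=1$.

\medskip
\noindent{\bf Twisted Jacobians.}
Let $C'\to C$ be a connected cyclic Galois cover of degree $c\in\{2,3\}$. Let
$\zeta\in\Aut(E,0)$ have order $c$, and let $J$ be the corresponding twist of $E$ over $\sK$.
Choose distinct points $q_0,q_1,\dots,q_r$ outside the branch locus. Choose classes
$(z,\theta_i)+\psi_i$ realizing the marks, and $\theta_0$ with
$c\theta_0=-\sum_{i\geq1}\theta_i$. By $(*)$ there is $\xi'\in H^1(k(C'),E)$ with the following
local classes:
\begin{itemize}
\item $(z,\theta_i)+\psi_i$ at one point over $q_i$, for $1\leq i\leq r$;
\item $(z,\theta_0)$ at each of the $c$ points over $q_0$;
\item zero at all other points.
\end{itemize}

Let $\xi\in H^1(\sK,J)$ be the corestriction of $\xi'$. Its local class at $q$ is the sum of
the local corestrictions from the points over $q$. Outside the branch locus these points give
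$c$ identifications of $J_{\sK_q}$ with $E_{\sK_q}$, which differ by the powers of $\zeta$.
Since $1+\zeta+\dots+\zeta^{c-1}=0$, the class of $\xi$ at $q_0$ vanishes. Thus $\xi$ realizes
the marks at $q_1,\dots,q_r$ and is locally trivial elsewhere.

Let $S$ be the relatively minimal model of $\xi$. An invariant form on $J$, viewed as a
rational section of the dual of the Lie algebra of the N\'eron model, has a divisor $\lambda$.
The induced rational section of $\omega_{S/C}$ has divisor $f^*(\lambda+\sum\delta_iq_i)$, by
the local descriptions above. The number $12\deg\lambda$ is the degree of the minimal
discriminant of $J$. We use this construction in the next three cases.

\medskip
\noindent{\bf Case (2): $\chi>0$.}
Take $E$ ordinary and $\zeta=-1$. If $p\neq2$, take a double cover with $2\chi$ branch points.
Each contributes $6$ to the minimal discriminant, so $\deg\lambda=\chi$.

If $p=2$, Lemma \ref{approx} gives $a\in\sK$ whose Artin--Schreier class is that of $z^{-1}$
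at $\chi$ points and is trivial at all others. The corresponding twist of $y^2+xy=x^3+1$ is
$y^2+xy=x^3+ax^2+1$. At a branch point it has the model $y^2+zxy=x^3+zx^2+z^6$, with
discriminant $z^{12}$. This model is minimal, because a ramified quadratic twist of a constant
curve has bad reduction. Again $\deg\lambda=\chi$.

\medskip
\noindent{\bf Case (3): $\chi=0$ and $g\geq1$.}
Take $E$ and $C$ ordinary, $\zeta=-1$, and $C'\to C$ \'etale. Then $\deg\lambda=0$, and
$\lambda\sim0$ if and only if $\zeta$ acts trivially on $\Lie E$. If $\ell=0$, this gives
$\e=1$ for $p=2$, and $\e=0$ for $p\neq2$.

\medskip
\noindent{\bf Case (4): $\chi=0$, $g\geq1$, $p\in\{2,3\}$, and all $m_i$ are prime to $p$.}
Take $E$ supersingular, $\zeta$ of order $3$, $C$ ordinary, and $C'\to C$ \'etale. The
eigenvalue of $\zeta$ on $\Lie E$ is a root of $x^2+x+1$. So we get $\e=0$ for $p=2$, and
$\e=1$ for $p=3$.

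\medskip
\noindent{\bf Case (5): $p\in\{2,3\}$, $g\geq1$, $(1-g)/3\leq\chi\leq0$, and all $m_i=p$.}
We realize every $\e$ with $0\leq\e\leq1+\ell/2$ if $\ell\geq0$, and $\e=0$ if $\ell<0$.

The possible weights are $\frac12,1$ for $p=2$, and $\frac23,\frac43,2$ for $p=3$. Deleting a
mark of integral weight and adding that weight to $\chi$ changes neither $\Phi$ nor $\ell$.
If $\chi$ becomes positive, Case (2) applies. So we may assume that no weight is an integer.
Put $d=-\chi$. Then $\ell=d-t$, where $t$ is the number of weights equal to $\frac43$.

We first construct a curve $C$ of genus $g$ with a separable double cover $x:C\to\PP^1$, and
a function $b_0$ with $db_0\neq0$. Let $H$ be the polar divisor of $x$, let $W$ be a sum of
$d+2-2\e$ distinct ramification points, and put
\[
M=(\e-1)H+W,\qquad N=\Big[\tfrac1p\dv(db_0)\Big].
\]
Note that $\deg M=d$. We want to arrange that
\begin{equation}\label{tango}
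N\sim\tfrac6pM+B\qquad\text{with $B$ effective and reduced, possibly zero.}
\end{equation}

For $p=3$ take
\[
\begin{array}{lll}
y^2=x^{2g+1}+1,&b_0=xy,&\text{if }g\equiv0\pmod3,\\
y^2=x^{2g+1}+x,&b_0=y,&\text{if }g\equiv1\pmod3,\\
y^2=x^{2g+2}+x,&b_0=y,&\text{if }g\equiv2\pmod3.
\end{array}
\]
In each case $db_0=\pm dx/y$ has divisor $(g-1)H$. So $N$ equals $[(g-1)/3]H$, possibly plus
one point at infinity. Choose $W$ away from infinity. Since $2M\sim dH$ and
$d\leq[(g-1)/3]$, condition \eqref{tango} holds with $B$ a sum of general fibres of $x$ and
possibly that point.

For $p=2$ put $s=g+1-2(d+\e)$, so that $s-\deg W=g-1-3d\geq0$. With distinct constants
$\alpha_i$ take
\[
y^2+y=\sum_{i=1}^s\frac1{x-\alpha_i}+\frac1{(x-\alpha_0)^{4(d+\e)-1}},\qquad b_0=x,
\]
omitting the last summand if $d+\e=0$. Let $Q_i$ be a point over $\alpha_i$. The different is
$2\sum_{i\geq1}Q_i+4(d+\e)Q_0$. Hence the genus is $g$, and
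$N\sim\sum_{i\geq1}Q_i+(d+\e-1)H$. Split $\sum_{i\geq1}Q_i$ as $W+B$. Since
$3M\sim W+(d+\e-1)H$, condition \eqref{tango} holds.

In both cases choose $h\in\sK^*$ with $N+\dv h=\frac6pM+B$, and set $b=b_0h^p$. Then
\[
\dv(db)=6M+Z,
\]
where $Z$ is effective with coefficients at most $2p-1\leq5$. For $p=3$ it is disjoint from
$W$. Choose the marked points $q_i$ outside $Z$. If $\ell\geq0$, choose the $t$ points of
weight $\frac43$ in $W$; this is possible because $2\e\leq\ell+2$.

Let $q\in C$, and let $\mu$ and $j$ be the coefficients of $q$ in $M$ and $Z$. For a suitable
uniformizer $z$ of $\sK_q$ we have $b=\beta^p+z^{6\mu+j+1}$, with $\beta\in\sK_q$ and
$p\nmid j+1$. The substitution
\[
v=z^{-p\mu}v',\qquad w=\beta v^{4-p}+z^{-\mu}w'
\]
identifies $X(b,c)$ over $\sK_q$ with $X(z^{j+1},z^{p\mu}c)$. Since $dv=0$ on this curve,
$dw=z^{-\mu}dw'$.

By Lemma \ref{approx} we can choose $c\in\sK$ with the following classes modulo
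$\varphi_b(\sK_q)$: zero at the unmarked points, $z^{-p\mu-1}$ at the points of weight
$\frac12$ or $\frac23$, and $z^{-p\mu-4}$ at the points of weight $\frac43$. Let $S$ be the
relatively minimal model of $X(b,c)$. By Lemma \ref{cusps}, the rational section $dw$ of
$\omega_{S/C}$ has divisor $f^*(-M+\sum\delta_iq_i)$. So Lemma \ref{rr} applies with
$\lambda=-M$.

Finally let $\ell\geq0$. Then $-\lambda-\sum[\delta_i]q_i=(\e-1)H+W_0$, where $W_0$ consists
of $\ell+2-2\e$ distinct ramification points. As $W_0$ contains no fibre of $x$, the bundle
$x_*\hol_C(W_0)$ has $\hol_{\PP^1}$ as a subbundle. By Riemann--Roch the quotient has degree
$\deg W_0-g-1$. After twisting by $\hol_{\PP^1}(\e-1)$, the quotient has degree
$\ell-\e-g<0$. Therefore $h^0((\e-1)H+W_0)=\e$, as required.

\medskip
These constructions cover Definition \ref{defE}. Data with $\chi>0$ are treated in Case (2),
those of type (B) in Case (1), and those of type (C) in Case (5). Let $\chi=0$ and $g\geq1$.
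Case (3) realizes one element of $\sE$. If there is a second one, it is realized by Case (4)
or (5) when the datum is special, and by Case (1) otherwise. \qed

\section{Proof of the theorem on minimal plurigenera}

Write $\Phi\succeq\Psi$ if $\Phi(n)\geq\Psi(n)$ for all $n\geq2$. Each function in the
following table satisfies $\Phi(n+N)=\Phi(n)+I$, so the table determines it for all $n$.
\[
\begin{array}{l|cccccccccccc|cc}
n&2&3&4&5&6&7&8&9&10&11&12&13&N&I\\ \hline
\Phi_{2,6,6}&0&0&1&1&2&0&1&1&2&2&3&1&6&1\\
\Phi_{4,4,4}&0&1&2&0&1&2&3&1&2&3&4&2&4&1\\
\Phi_{2,5,10}&0&0&1&1&1&1&2&2&3&1&2&2&10&2\\
\Phi_{2,8,8}&0&0&1&1&2&2&3&1&2&2&3&3&8&2\\
\Phi_w&0&1&1&1&2&1&1&2&2&2&3&2&6&1\\ \hline
\Phi_{3,6,6}&0&1&1&2&3&1&2&3&3&4&5&3&6&2\\
\Phi_{3,4,12}&0&1&1&1&2&2&3&3&3&4&5&3&12&4\\
\Phi_{2,2,3,3}&1&1&1&1&3&1&3&3&3&3&5&3&6&2\\ \hline
\Phi_{5,5,5}&0&1&2&3&1&2&3&4&5&3&4&5&5&2\\
\Phi_{2,2,2,2,2}&2&0&3&1&4&2&5&3&6&4&7&5&2&1
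\end{array}
\]
The functions of the second block are $\succeq\Phi_w$, as one sees using the common period
$12$. Those of the third block are $\succeq\Phi_{2,5,10}$, using the common period $10$.

\begin{prop}\label{numerical}
The function $\Phi$ of an admissible datum is $\succeq$ one of $\Phi_w$, $\Phi_{2,5,10}$,
$\Phi_{2,8,8}$, unless $g=\chi=0$ and the marks are tame with multiplicities $(2,6,6)$ or
$(4,4,4)$. In all cases $\Phi(n)\geq0$ for $n\geq2$.
\end{prop}

\begin{proof}
The last assertion follows from the first and the table. Note that
$1+[n/4]\succeq\Phi_w$. If $g\geq2$, then $\Phi(n)\geq(g-1)(\frac{5n}3-1)$. If $g=1$, then
$\Phi(n)\geq[n/2]$. Both bounds are $\succeq1+[n/4]$.

So let $g=0$, and hence $\chi\geq0$. Put $t=\sum[\delta_i]$, and let $x_i$ be the fractional
part of $\delta_i$. Then
\[
\Phi(n)=1+n(\chi+t-2)+\sum[nx_i],
\]
and we may assume $\chi+t\leq2$. A tame mark has weight in $[\frac12,1)$. The mark $(m;1)$ has
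weight $2-\frac1p-\frac1m\in[1,2)$, whose fractional part is $0$ or at least $\frac14$. Every
other mark has weight at least $2$. Indeed, if $e=1$ and $b_1\geq2$, then $p\geq3$ and
$\delta\geq3(1-\frac1p)$; and if $e\geq2$, then $\delta\geq\frac34+\gamma_2\geq2$.

\medskip
\noindent{\bf Case (1): $\chi=t=0$.}
The datum is balanced, so each $m_i$ divides the least common multiple of the others. We use
only this fact and the positivity of the degree. Order the $m_i$ increasingly, and observe
that $\Phi_{m_1,\dots,m_r}$ is nondecreasing in each $m_i$.

If $r\geq5$, then $\Phi\succeq\Phi_{2,2,2,2,2}$. If $r=4$, then $m_3\geq3$, since otherwise
all $m_i$ are $2$ and the degree is $0$. So $\Phi\succeq\Phi_{2,2,3,3}$.

Let $r=3$ and $m_1=2$. The triple is $(2,m,2m)$ with $m\geq5$ odd, or $(2,m,m)$ with $m\geq6$
even. Apart from $(2,6,6)$ and $(2,8,8)$, these give $\Phi\succeq\Phi_{2,5,10}$.

Let $r=3$ and $m_1\geq3$. If $m_2\geq6$, then $\Phi\succeq\Phi_{3,6,6}$. Otherwise the triple
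is one of
\[
(4,4,4),\quad(3,4,12),\quad(5,5,5),\quad(3,5,15),\quad(4,5,20).
\]
The first is an exception, the next two are in the table, and the last two give
$\Phi\succeq\Phi_{2,5,10}$.

\medskip
\noindent{\bf Case (2): $\chi=0$, $t=1$.}
One mark is $(m_1;1)$, and the others are tame. Since
$\delta_1=(1-\frac1p)+(1-\frac1{m_1})$, we have $\Phi\succeq\Phi_{p,m_1,\dots,m_r}$, and the
degree is unchanged. As the datum is balanced and $p\mid m_1$, each entry of
$(p,m_1,\dots,m_r)$ divides the least common multiple of the others. By Case (1) we are done,
unless this tuple is a permutation of $(2,6,6)$ or $(4,4,4)$. As $p$ is prime, that forces
$p=2$ and $m_1=m_2=6$. The weights are then $\frac43$ and $\frac56$, and $\Phi=\Phi_w$.

\medskip
\noindent{\bf Case (3): $\chi=1$, $t=0$.}
By positivity of the degree, either $r\geq3$, or $r=2$ and some $m_i\geq3$. Since
$2[n/2]\geq[2n/3]$, in both cases $\Phi(n)\geq1-n+[n/2]+[2n/3]$. The right hand side takes
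the values $1,1,1,1,2,1$ for $n=2,\dots,7$, and it grows by $1$ when $n$ grows by $6$. Hence
$\Phi\succeq\Phi_w$.

\medskip
\noindent{\bf Case (4): $\chi+t=2$.}
Some $x_i$ is positive, and it suffices to find one which is at least $\frac14$. By the
remarks above, the only remaining possibility is $\chi=0$ with a single mark, of weight
$2<\delta<3$. Balancedness then gives $m=p^e$. If $e=1$, then $\delta=(b_1+1)(1-\frac1p)$.
This forces $b_1=2$ and $p\geq5$, so $x_1=1-\frac3p\geq\frac25$. If $e\geq2$, the inequality
$1-p^{-e}+\gamma_e<3$ forces $p^e=4$, and then $\delta=\frac52$.
\end{proof}

\begin{proof}[Proof of the theorem on minimal plurigenera]
(1) We apply Theorem \ref{main} and Proposition \ref{numerical}. For $p\neq2$ it suffices to
note that $\Phi_w\succeq\Phi_{2,6,6}$ and $\Phi_{2,8,8}\succeq\Phi_{2,6,6}$. For $p=2$, the
$2$-primary part of $\Gamma$ is $\QQ_2/\ZZ_2$. In this group three nonzero elements of the same
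order never have sum zero. So $(2,6,6)$ and $(4,4,4)$ are not balanced.

(2) Take $g=\chi=0$. The triples $(2,5,10)$ and $(2,8,8)$ are balanced for every $p$, because
$\frac12+\frac25+\frac1{10}=\frac12+\frac38+\frac18=1$. For $p\neq2$ the group $\Gamma$ contains
$\ZZ/2\oplus\ZZ/6$ and $(\ZZ/4)^2$. The elements $(1,0),(0,1),(-1,-1)$ of these groups show that
$(2,6,6)$ and $(4,4,4)$ are balanced. For $p=2$, the marks $(6;1)$ and $(6)$ are balanced by
$\pm\frac16$, and they give $\Phi_w$. By Theorem \ref{main} all these functions occur, with
$P_1=0$.

For $p\neq2$, the functions $\Phi_{2,6,6}$, $\Phi_{2,5,10}$, $\Phi_{4,4,4}$ are strictly smaller
than the other two at $n=7,11,5$ respectively. For $p=2$, the same holds for $\Phi_w$,
$\Phi_{2,5,10}$, $\Phi_{2,8,8}$ at $n=8,6,9$. So none can be omitted.

(3) By (1) and (2), we must compute the pointwise minimum of three functions. Each difference
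below increases by at least $1$ when $n$ increases by $N$. By the first table, in the range
$2\leq n\leq N+1$ it equals $-1$ at the listed values and is nonnegative elsewhere.
\[
\begin{array}{l|c|l}
\text{difference}&N&\text{equal to $-1$ at}\\ \hline
\Phi_{2,5,10}-\Phi_{2,6,6}&30&6,\ 11,\ 12\\
\Phi_{4,4,4}-\Phi_{2,6,6}&12&5,\ 6\\
\Phi_{2,5,10}-\Phi_w&30&3,\ 6,\ 11,\ 12,\ 21\\
\Phi_{2,8,8}-\Phi_w&24&3,\ 9
\end{array}
\]
The formula follows.
\end{proof}

\begin{remark}
We record some limit cases.
\begin{itemize}
\item One always has $P_4\geq1$, $P_{10}\geq2$, $P_{12}\geq2$ and $\max(P_6,P_8)\geq2$.
\item The plurigenus $P_n$ can vanish exactly for $n\in\{1,2,3,5,7\}$ if $p\neq2$, and exactly
for $n\leq3$ if $p=2$.
\item It can be at most $1$ exactly for $n\leq9$ and $n=11,13$ if $p\neq2$, and exactly for
$n\leq9$ and $n=11$ if $p=2$.
\item The least value of $\lim P_n/n$ is $\frac16$ in every characteristic.
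\item The arXiv version of \cite{CL} leaves open a case with $p=2$, $g=\chi(\hol_S)=0$ and a single
multiple fibre, with $m=8$, $\nu=t=2$ and $a=1$. It would have $P_n=1+[n/8]$, so it does not
occur. It also violates condition $U_1$ of \cite{KU}. The obstruction is global: the mark
$(8;0,1)$, of weight $\frac{17}8$, is realized locally by Lemma \ref{constant}.
\end{itemize}
\end{remark}

\end{document}
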